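# The Secrecy Capacity Region of Large Multi-Cell Massive MIMO Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a multi-cell massive multiple-input multiple-output (MIMO) downlink in which all messages must be hidden from a passive multi-antenna eavesdropper. The base stations (BSs) have imperfect estimates of the user channels and know only the statistics of the eavesdropper's fast Rayleigh fading channel. We determine the entire secrecy capacity region when the number $N$ of BS antennas and the numbers of users and eavesdropper antennas grow in proportion. The result covers cooperating BSs with arbitrary, possibly pilot-contaminated, estimates, and non-cooperating BSs that estimate only their own users. We show that (1) Gaussian dirty-paper coding with artificial noise (AN) and time sharing attains every achievable rate vector up to a loss of $o(N)$ summed over all users, (2) against any code, the eavesdropper is equivalent to a family of white Gaussian channels, one for each set of known messages, (3) without cross-cell estimates, BS cooperation gains only $o(N)$, and (4) in a single cell, the number of eavesdropper antennas that any scheme can tolerate has a closed form.

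## I. Introduction

Physical layer security began with the wiretap channel [1], [2]. When the transmitter knows the eavesdropper's channel, the Gaussian multi-antenna problem is well understood. The secrecy capacity for a single-antenna receiver was found in [3], and Ekrem and Ulukus [4] found the capacity region for any number of receivers. A passive eavesdropper, however, does not report her channel. The usual remedy is to mask the data with AN [5].

Massive MIMO [6] provides many spatial dimensions for AN. Zhu, Schober, and Bhargava [7] analyzed matched-filter precoding with null-space and random AN in a multi-cell system. They asked which secrecy rates are possible and how many eavesdropper antennas can be tolerated. Further linear precoders were treated in [8]. These works give achievable rates, and they leave open how much a better code could gain.

Converses without eavesdropper channel knowledge are much weaker. Bounds for fast fading appear in [3] and [9], and the best Gaussian AN scheme for a single-antenna eavesdropper in [10]. Capacity is known in certain cases where the user channel is also known only statistically [11]. For broadcasting against an unknown eavesdropper, the results concern degrees of freedom [12]. One obstacle is that discrete inputs can outperform Gaussian signaling with AN and bursts [13]. To our knowledge, no matching converse at finite signal-to-noise ratio (SNR) is available for the multiuser problem of [7].

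In this paper, we prove such a converse for the whole rate region. It has two main ingredients. The first is a variational formula for the eavesdropper's information that holds for arbitrary bounded codewords. For independent signal components or blocks, this is the replica formula proved in [14], [15]. Our proof borrows their weak side channel, the touching argument of the Hamilton–Jacobi method [16], and a variance bound of Reeves [17]. The second is an extremal inequality in which each coding layer faces a different eavesdropper. It builds on channel enhancement [18] and on [4], where all layers face the same one. It works because the eavesdropper's equivalent gain increases as layers are removed, which is the order that enhancement needs.

*Notations:* Logarithms are natural, and $[x]^+=\max\{x,0\}$. The Euclidean and spectral norms are $\|\cdot\|$, and the Frobenius norm is $\|\cdot\|_F$. For $J,S\succeq0$, let
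$$\ell(J,S)=\log\det(I+JS),\qquad D(J,S)=(I+JS)^{-1}J .$$
We write $I_J(X|V)=I(X;J^{1/2}X+\xi\,|\,V)$ with independent $\xi\sim\mathcal{CN}(0,I)$. For $X=(x_1,\dots,x_n)$ and $t\in\mathbb R_+^n$, $I_t$ refers to $J=\mathrm{diag}(t_1I,\dots,t_nI)$.

## II. System Model

### A. System and Channel Models

There are $M$ BSs with $N$ antennas in total, $K$ single-antenna mobile terminals (MTs), and an eavesdropper with $N_e=\alpha N$ antennas. Let $\Pi_m$ project onto the antennas of BS $m$. For the input $x\in\mathbb C^N$, MT $k$ and the eavesdropper receive
$$y_k=(\hat h_k+g_k\Theta_k^{1/2})x+n_k,\qquad z=Gx+n_e,\qquad \Theta_k=\sum_m\theta_{km}\Pi_m .$$
The noises are standard complex Gaussian. The row vector $g_k$ and the independent rows of $G$ are $\mathcal{CN}(0,I/N)$. The eavesdropper's path-losses have been absorbed into $x$ by rescaling each BS.

The estimates $\hat h_k$ form the rows of a matrix $\hat H$ with an arbitrary distribution. For each $k$, the variables $\hat H,g_k,n_k,G,n_e$ are independent, and all are drawn afresh in every channel use (slot). Correlation among the $g_k$ does not affect capacity. The sequence $\hat H^n$ is known to all terminals. MT $k$ knows $g_k$, the eavesdropper knows $G$, and the BSs know neither.

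BS $m$ obeys $\frac1n\sum_i\mathbb E\|\Pi_mx_i\|^2\le NP_m$. For a fixed $\kappa\ge1$, we assume
$$M\le\kappa,\quad K\le\kappa N,\quad \kappa^{-1}\le\alpha,P_m\le\kappa,\quad\theta_{km}\le\kappa,\quad\mathbb E\|\hat H\|^2\le\kappa .\tag{1}$$
Constants $C$ depend only on $\kappa$, and constants $C_A$ also on a parameter $A\ge1$.

### B. Channel Estimation and BS Cooperation

The BSs are partitioned into clusters. Each MT is served by one cluster, which alone knows its message, and $\hat h_k$ vanishes outside that cluster. Two cases are of particular interest.

**No cooperation:** Each BS is a cluster and estimates its own MTs with orthogonal pilots. Channels to other cells are unknown, and $\theta_{km}$ is their path-loss. This includes the perfect training case of [7].

**Full cooperation:** There is one cluster. Then $\hat H$ is unrestricted and may be pilot-contaminated.

### C. Downlink Data Transmission

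The messages $W_1,\dots,W_K$ are independent and uniform, and $W^j=(W_1,\dots,W_j)$. Encoders may be stochastic. A rate vector is achievable if the error probabilities vanish and $I(W^K;z^n,G^n,\hat H^n)=o(n)$. By the chain rule, this is equivalent to secrecy of each message against an eavesdropper who knows all the others.

Let $\mathcal C$ be the closure of the set of achievable vectors. Let $\mathcal C_{\rm coop}\supseteq\mathcal C$ be the same region when one encoder controls all BSs.

### D. Design of Data and AN Covariance Matrices

Fix an ordering of the MTs. A *mode* is a chain $S_0\succeq S_1\succeq\dots\succeq S_K\succeq0$ of $N\times N$ matrices that are block diagonal with respect to the clusters. MT $k$ is assigned the covariance $Q_k=S_{k-1}-S_k$, and $Q_{K+1}=S_K$ is the AN covariance. Put
$$p_m=\tfrac1N\mathrm{tr}(\Pi_mS_0),\qquad\nu_k(p)=1+\sum_m\theta_{km}p_m,\qquad F(S)=\mathbb E\log\det(I+GSG^H),$$
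$$r_k=\log\frac{\nu_k(p)+\hat h_kS_{k-1}\hat h_k^H}{\nu_k(p)+\hat h_kS_k\hat h_k^H}-\big[F(S_{k-1})-F(S_k)\big].\tag{2}$$
A *policy* is a random mode, dependent on $\hat H$, with $\mathbb Ep_m\le P_m$. Let $\mathcal G$ be the closed convex hull of all vectors with $0\le R_k\le[\mathbb Er_k]^+$, over all orderings and policies.

## III. Secrecy Capacity Region Analysis

### A. Achievable Region and Main Result

*Lemma 1:* $\mathcal G\subseteq\mathcal C$.

*Proof:* See Appendix A.

*Theorem 1:* There is a sequence $\varepsilon_N\to0$, depending only on $\kappa$, with the following property. In every system satisfying (1), each $R\in\mathcal C_{\rm coop}$ has a corresponding $R'\in\mathcal G$ with
$$\sum_{k=1}^K|R_k-R_k'|\le\varepsilon_NN .$$

*Proof:* See Section IV-D.

*Remark 1:* Since $\mathcal G\subseteq\mathcal C\subseteq\mathcal C_{\rm coop}$, the three regions agree up to an average gap per MT that vanishes when $K$ is proportional to $N$. This holds along the whole boundary, with no symmetry among the MTs. In particular, cooperation between clusters gains only $o(N)$.

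### B. Large-System Leakage to the Eavesdropper

Define
$$\psi(t)=N\Big[t-\alpha-\alpha\log\frac t\alpha\Big],\qquad \bar F(S)=\min_{t>0}\big[\ell(tI,S)+\psi(t)\big].$$
The bracket decreases up to, and increases after, the unique root $t(S)\in(0,\alpha]$ of
$$t+\tfrac1N\mathrm{tr}\big[tS(I+tS)^{-1}\big]=\alpha .\tag{3}$$
The left side increases with $S$, so $t(S)$ decreases with $S$. Let $\bar r_k$ denote (2) with $\bar F$ in place of $F$.

*Lemma 2:* Uniformly in $S\succeq0$, we have $|F(S)-\bar F(S)|\le o(1)(N+\mathrm{tr}\,S)$.

*Proof:* See Appendix B.

## IV. Converse Analysis

Fix weights $1\ge\mu_1\ge\dots\ge\mu_K>\mu_{K+1}=0$, and put $\Delta_j=\mu_j-\mu_{j+1}$. We first simplify the channels of the MTs and the eavesdropper, and then solve the simplified problem.

### A. Equivalent Channels of the MTs

*Lemma 3:* Let $R$ be achievable with one encoder. Then $\sum_kR_k\le CN$. Moreover, for $A\ge1$ and large $n$, there are side information $T$ that includes $\hat H^n$, an input $\tilde X=(\tilde x_1,\dots,\tilde x_n)$, and finitely valued functions $p_{i,m}>0$ of $T$ such that
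$$\|\tilde x_i\|^2\le4AN,\qquad\|\Pi_m\tilde x_i\|^2\le Np_{i,m},\qquad\tfrac1n\sum_i\mathbb Ep_{i,m}\le P_m+N^{-1/2},$$
$$n\sum_k\mu_kR_k\le\sum_k\mu_kI(W_k;Y_k^\circ|W^{k-1},T)-\sum_j\Delta_jI(W^j;\tilde Z|T)+nN\big(CA^{-1/2}+C_AN^{-1/16}\big)+o(n).\tag{4}$$
Here $\tilde Z$ is the eavesdropper's observation, including $G^n$, for the input $\tilde X$. The entries of $Y_k^\circ$ are $\hat h_{k,i}\tilde x_i$ plus independent $\mathcal{CN}(0,\nu_k(p_i))$ noise.

*Proof:* See Appendix D.

### B. Equivalent Channels of the Eavesdropper

*Theorem 2:* Let $X=(x_1,\dots,x_n)$ have any distribution with $\|x_i\|^2\le AN$. Let $T$ be any side information, and let $Z=(G_i,G_ix_i+n_{e,i})_{i\le n}$, with fading and noise independent of $(X,T)$.

(a) For every function $t\in(0,\alpha+1]^n$ of $T$,
$$I(X;Z|T)\le I_t(X|T)+\sum_i\mathbb E\psi(t_i)+C_AnN^{1/2}.$$

(b) There is a random vector $s\in(0,\alpha+1]^n$, generated from $(X,T)$ and taking at most $(1+\alpha N^{1/4})^n$ values, such that
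$$I(X;Z|T)\ge I_s(X|T,s)+\sum_i\mathbb E\psi(s_i)-C_AnN^{15/16}.$$

*Proof:* See Appendix E.

*Remark 2:* The gains $s$ may depend on the codeword, since a code can mix components with different statistics. They carry only $O(\log N)$ nats per slot, so they can be revealed to everyone.

### C. Optimality of Gaussian Signaling

*Theorem 3:* For each slot $i$, fix $\hat H_i$, powers $p_{i,m}>0$, and $s_i\in(0,\alpha+1]$. There are a mode with $\mathrm{tr}(\Pi_mS_{0,i})\le Np_{i,m}$ and gains $t_{j,i}\in[s_i,\alpha+1]$, depending only on these data and the weights, with the following property. For all jointly distributed $(W_1,\dots,W_K,X)$ with $X$ bounded and $\mathbb E\|\Pi_mx_i\|^2\le Np_{i,m}$,
$$\sum_k\mu_kI(W_k;Y_k^\circ|W^{k-1})-\sum_j\Delta_j\Big[I_s(X)-I_{t_j}(X|W^j)+\sum_i\big(\psi(s_i)-\psi(t_{j,i})\big)\Big]\le\sum_{i,k}\mu_k\bar r_{k,i},\tag{5}$$
where $Y_k^\circ$ is formed from $X$ as in Lemma 3.

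*Proof:* See Appendix F.

### D. Proof of Theorem 1

Take $T$ and $\tilde X$ from Lemma 3. Take $s$ from Theorem 2(b) applied to $(\tilde X,T)$, and put $T'=(T,s)$. Then $H(s)\le Cn\log N$, and the chain rule gives
$$\sum_k\mu_kI(W_k;Y_k^\circ|W^{k-1},T)\le\sum_k\mu_kI(W_k;Y_k^\circ|W^{k-1},T')+H(s),$$
$$I(W^j;\tilde Z|T)\ge I(\tilde X;\tilde Z|T)-I(\tilde X;\tilde Z|W^j,T')-H(s).$$
For each value of $T'$, choose the modes and gains of Theorem 3. Bound $I(\tilde X;\tilde Z|T)$ by Theorem 2(b), and bound $I(\tilde X;\tilde Z|W^j,T')$ by Theorem 2(a) with gains $t_j$. Since $\sum_j\Delta_j\le1$, the errors do not accumulate over $j$. Then (4) is bounded by the expectation of (5), plus errors of the same form as in (4).

Take $n$ large, pick a slot uniformly at random, and let $A$ grow slowly with $N$. We obtain a random mode with $\mathbb Ep_m\le P_m+N^{-1/2}$ and
$$\sum_k\mu_kR_k\le\sum_k\mu_k\mathbb E\bar r_k+o(N).\tag{6}$$
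We have $\sum_k\mu_k[F(S_{k-1})-F(S_k)]=\sum_j\Delta_j[F(S_0)-F(S_j)]$. Hence Lemma 2 allows us to replace $\bar r_k$ by $r_k$ at a cost of $o(N)$. Staying silent with probability $\kappa N^{-1/2}$ restores the power constraints. As $\sum_kR_k\le CN$, this also costs $o(N)$.

By relabeling and continuity, $\mu\cdot R\le\max_{R'\in\mathcal G}\mu\cdot R'+\varepsilon_NN$ for all $\mu\in[0,1]^K$. The minimax theorem gives
$$\min_{R'\in\mathcal G}\sum_k[R_k-R'_k]^+=\max_{\mu\in[0,1]^K}\min_{R'\in\mathcal G}\mu\cdot(R-R')\le\varepsilon_NN .$$
Finally, replace $R'$ by the componentwise minimum of $R$ and $R'$, which also lies in $\mathcal G$. ∎

## V. Impact of System Parameters on Secrecy Capacity

Consider one cell with $K/N\to\beta>0$, independent estimates $\hat h_k\sim\mathcal{CN}(0,\gamma I/N)$ with $\gamma>0$, and error variance $\theta$. Then $c=\gamma+\theta$ is the ratio of an MT's SNR to the eavesdropper's SNR per antenna. The quality of the estimates is $\lambda=\gamma/c$.

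*Corollary 1:* The secrecy sum capacity is of order $N$ if $\alpha<\alpha_{\rm sec}$ and is $o(N)$ if $\alpha>\alpha_{\rm sec}$, where
$$\alpha_{\rm sec}=\begin{cases}\gamma+\big([1-\sqrt\theta]^+\big)^2,&c\ge\sqrt\theta,\\ \lambda,&c<\sqrt\theta.\end{cases}$$

*Proof:* See Appendix G.

**Impact of $\beta$ and power:** Neither affects the threshold. It is attained by matched filtering with spatially white AN, sent in bursts as in [13].

**Impact of $\theta$:** At equal SNRs, $\alpha_{\rm sec}=2(1-\sqrt\theta)$. For $\theta=0$, this equals the value $2$ found in [3] for one user and a known eavesdropper channel.

**Impact of $c$:** Once $c\le1-\lambda$, the threshold is $\lambda$, and a better receiver no longer helps the eavesdropper lower it.

## VI. Numerical Examples

The table lists $\alpha_{\rm sec}$ from Corollary 1.

| $\lambda$ | $c=1$ | $c=0.5$ | $c\to0$ |
|---|---|---|---|
| 0.99 | 1.80 | 1.36 | 0.99 |
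| 0.90 | 1.37 | 1.05 | 0.90 |
| 0.50 | 0.59 | 0.50 | 0.50 |

The last column corresponds to the noiseless eavesdropper of [7]. For one cell with $\lambda=0.9$, $\beta=0.5$, and a transmit power of 10 dB, the rate bounds of [7] are positive up to $\alpha=0.45$ with null-space AN and up to $\alpha=0.31$ with random AN. The limit over all schemes is $0.90$.

## VII. Conclusions

We characterized the secrecy capacity region of the multi-cell massive MIMO downlink up to a vanishing average gap per user. Gaussian dirty-paper coding with AN and time sharing is asymptotically optimal on the whole boundary.

The result has three limitations. The converse assumes independent fading across slots and does not cover long coherence blocks. The gap is summed over the MTs, so it is informative when $K$ is proportional to $N$. For non-cooperating BSs with pilot contamination, the cooperative region is only an outer bound. That case contains Gaussian interference channels and remains open.

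## Appendix

We use the following standard facts. For bounded $X$, let $\Sigma_J$ be its conditional covariance given $V$ and $J^{1/2}X+\xi$. The derivative of $I_J(X|V)$ in the direction $B$ is $\mathrm{tr}(B\,\mathbb E\Sigma_J)$, and $\frac d{d\eta}\mathbb E\,\mathrm{tr}\,\Sigma_{\eta I}\le-\mathbb E\|\Sigma_{\eta I}\|_F^2$ [19], [20]. Hence
$$\int_0^\infty\mathbb E\|\Sigma_{\eta I}\|_F^2\,d\eta\le\mathbb E\|X\|^2.\tag{7}$$
The gradient of $\ell(J,\cdot)$ is $D(J,\cdot)$. For $J\succ0$ we have $D(J,S)=(J^{-1}+S)^{-1}$, so $D$ increases with $J$. The identity $I+J(S+Q)=(I+JS)(I+D(J,S)Q)$ gives
$$\ell(J,S+Q)-\ell(J,S)=\ell(D(J,S),Q),\qquad D(J,S+Q)=D(D(J,S),Q).\tag{8}$$
In particular, the first expression increases with $J$. If $\Psi\succeq0$ and $\Psi Q=0$, then
$$\ell(J+\Psi,Q)=\ell(J,Q),\qquad D(J+\Psi,Q)=D(J,Q)+\Psi.\tag{9}$$

### A. Proof of Lemma 1

Fix a policy and condition on the public state $(\hat H,\text{mode})$. Mixing with silence makes the power constraints strict at an arbitrarily small loss. Let $x=\sum_{l=1}^{K+1}u_l$ with independent $u_l\sim\mathcal{CN}(0,Q_l)$. Let $u'_k$ be the part of $u_k$ in the serving cluster. Following Costa [21], put
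$$V_k=u_k'+a_k\hat h_k\sum_{l<k}u_l,\qquad a_k=\frac{Q_k\hat h_k^H}{\nu_k+\hat h_kS_{k-1}\hat h_k^H}.$$
This depends only on the signals of that cluster.

The vector $V_k-a_ky_k$ is the error in linearly estimating $u'_k$ from $\hat h_ku_k$ plus uncorrelated noise of variance $\nu_k+\hat h_kS_k\hat h_k^H$. The Gaussian entropy bound, applied on the support of $u_k'$, shows that $I(V_k;y_k)-I(V_k;u^{k-1})$ is at least the mean of the logarithm in (2). Also $I(V_k;z,G|u^{k-1})\le\mathbb E[F(S_{k-1})-F(S_k)]$. Thus
$$I(V_k;y_k)-I(V_k;u^{k-1},z,G)\ge\mathbb Er_k .$$
After a fine finite quantization of $V_k$, this holds up to an arbitrarily small error.

We now use random binning as in [22]. For an i.i.d. pair $(V,E)$ with $V$ finite, a random bin index of $V^n$ at a rate above $H(V|E)$ allows decoding from $E^n$. At a rate below $H(V|E)$, it is asymptotically uniform and independent of $E^n$ in total variation.

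For each $k$ with $\mathbb Er_k>0$, assign to $V_k^n$ two bin indices $W_k$ and $L_k$. Choose the rate of $L_k$ just above $H(V_k|y_k)$, and the total rate just below $H(V_k|u^{k-1},z,G)$. The indices of earlier MTs are functions of $u^{k-1}$. By the triangle inequality, all indices are therefore jointly close to uniform and independent of the eavesdropper's observation and the state.

Each cluster now draws its signals from their conditional law given its own indices and the state, with $W_k$ as messages and $L_k$ public. The clusters are independent given the state, so this reproduces the joint law up to vanishing total variation. A cluster stays silent in the rare event that its codeword has excess power. Errors vanish, and the leakage is $o(n)$. Fixing a good value of the public randomness and time sharing between codes completes the proof. ∎

### B. Proof of Lemma 2

Suppose that $\|S\|\le L$, that $\alpha$ converges, and that the eigenvalue distribution of $S$ converges. Then $[\log\det(I+GSG^H)-\bar F(S)]/N\to0$ almost surely [23, Theorem 2.39]. Uniform integrability and a subsequence argument give $F-\bar F=o(N)$ uniformly over $\|S\|\le L$.

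For general $S$, write $S=S'+S''$, where $S'$ has its eigenvalues clipped at $L$. By Jensen's inequality and by $t(S')\le\alpha$, respectively, $F(S)-F(S')$ and $\bar F(S)-\bar F(S')$ both lie in $[0,\ell(\alpha I,S'')]$. Moreover, $\ell(\alpha I,S'')\le L^{-1}\log(1+\kappa L)\,\mathrm{tr}\,S$. Let $L$ grow slowly with $N$. ∎

### C. Auxiliary Results

The first lemma specializes the method of [17].

*Lemma 4:* Let $(a,u)\in\mathbb C\times\mathbb C^N$, the row vector $g\sim\mathcal{CN}(0,I/N)$, and $\xi\sim\mathcal{CN}(0,1)$ be independent. Put $y=a+gu+\xi$. Then
$$I(g;y)\le4(1+\mathbb E|y|^2)^{1/2}\big(\|\mathbb Euu^H\|_F/N\big)^{1/4}.$$

*Proof:* Let $f$ be the density of $y$, and let $v(y)=\mathrm{var}_g\,f(y|g)$. Jensen's inequality, the bound $\log(1+x)\le4x^{1/4}$, and Hölder's inequality give
$$I(g;y)\le\int f\log(1+v/f^2)\le4\Big(\int f^{2/3}\Big)^{3/4}\Big(\int v\Big)^{1/4},\qquad\int f^{2/3}\le\pi^{1/3}(1+\mathbb E|y|^2)^{2/3}.$$
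Let $(a',u')$ be an independent copy of $(a,u)$, and let $\varphi_r$ be the $\mathcal{CN}(0,r)$ density. Gaussian convolution gives
$$\int v=\mathbb E\big[\varphi_{2+\|u-u'\|^2/N}(a-a')-\varphi_{2+(\|u\|^2+\|u'\|^2)/N}(a-a')\big].$$
For $r\ge2$ we have $|\partial_r\varphi_r|\le1/(4\pi)$. Hence $\int v\le\mathbb E|u^Hu'|/(2\pi N)\le\|\mathbb Euu^H\|_F/(2\pi N)$. ∎

By Hölder's inequality, Lemma 4 also holds given side information $V$ independent of $(g,\xi)$, with $\mathbb E\|\mathbb E[uu^H|V]\|_F$ on the right.

*Lemma 5:* Let $\xi\sim\mathcal{CN}(0,I_n)$ be independent of the square-integrable pair $(a,b)$. For $0<\epsilon\le1/2$,
$$|h(a+b+\xi)-h(a+\xi)|\le2n\epsilon+\mathbb E\|b\|^2/\epsilon .$$

*Proof:* Split $\xi=\xi_1+\xi_2$ with variances $1-\epsilon$ and $\epsilon$. Then
$$I(a+b;a+b+\xi)\le I(a;a+\xi_1)+I(b;b+\xi_2)\le I(a;a+\xi)-n\log(1-\epsilon)+\mathbb E\|b\|^2/\epsilon .$$
For the other direction, replace $(a,b)$ by $(a+b,-b)$. ∎

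Inequalities of the next type underlie [4] and [24]. We give a direct proof, because the entropy power inequality used in [24] fails in general [25].

*Lemma 6:* Let $J_1\succeq J_2\succeq J_3\succeq0$, $S\succeq0$, and $\rho\in[0,1]$ satisfy $D(J_2,S)=\rho D(J_1,S)+(1-\rho)D(J_3,S)$. Then every bounded $X$ satisfies
$$\rho I_{J_1}(X)+(1-\rho)I_{J_3}(X)-I_{J_2}(X)\le\rho\ell(J_1,S)+(1-\rho)\ell(J_3,S)-\ell(J_2,S).$$

*Proof:* Put $E=\mathbb E\Sigma_{J_2}$. The Gaussian entropy bound gives $I_{J_1}-I_{J_2}\le\log\det(I+(J_1-J_2)E)$.

Next, put $B=J_2-J_3$ and $E_u=B^{1/2}\mathbb E[\Sigma_{J_2-uB}]B^{1/2}$ for $u\in[0,1]$. Linear estimation from an additional observation $\sqrt uB^{1/2}X+\xi$ gives $E_0\preceq E_u(I+uE_u)^{-1}$. The ordered eigenvalues therefore satisfy $e_a(0)<1$ and $e_a(u)\ge e_a(0)/(1-ue_a(0))$. Hence
$$I_{J_2}-I_{J_3}=\int_0^1\mathrm{tr}\,E_u\,du\ge-\log\det(I-BE).$$
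The left side of the lemma is thus at most
$$\chi(E)=\rho\log\det(I+(J_1-J_2)E)+(1-\rho)\log\det(I+(J_3-J_2)E).$$
This function is concave on $\{E\succeq0:B^{1/2}EB^{1/2}\prec I\}$, a set that contains $E^*=S(I+J_2S)^{-1}$. For $l=1,3$,
$$I+(J_l-J_2)E^*=(I+J_lS)(I+J_2S)^{-1},$$
$$(I+(J_l-J_2)E^*)^{-1}(J_l-J_2)=(I+J_2S)\big[D(J_l,S)-D(J_2,S)\big](I+SJ_2).$$
The second identity and the hypothesis give $\nabla\chi(E^*)=0$. The first shows that $\chi(E^*)$ is the claimed bound. ∎

### D. Proof of Lemma 3

We condition on $\hat H^n$ throughout. Let $X$ be the codeword, $Y_k=(y_k^n,g_k^n)$, and $Z=(z^n,G^n)$.

*Step 1: Clipping.* Let $B_i\in\{0,1\}$ be functions of $X$, and put $b=\frac1n\sum_i\Pr(B_i=1)$. Given $B$ and any variables independent of its fading and noise in the slots with $B_i=1$, MT $k$ obtains from these slots at most
$$\sum_i\mathbb E[B_i\log(1+q_{k,i})]$$
nats about $X$. Here $q_{k,i}$ is its mean received signal power given $(B_i,\hat H_i)$. We have $\sum_kq_{k,i}\le(\|\hat H_i\|^2+\kappa^2)\mathbb E[\|x_i\|^2|B_i,\hat H_i]$. Using $\log(1+q)\le4q^{1/4}$ and Hölder's inequality, the sum of these bounds over $k$ is at most $CnN\sqrt b$.

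With $B_i\equiv1$, Fano's inequality gives $\sum_kR_k\le CN$. Now take $B_i=1\{\|x_i\|^2>AN\}$, so that $b\le C/A$. Put $x_i'=(1-B_i)x_i$, with outputs $Y'_k$. Replacing $I(W_k;Y_k)$ by $I(W_k;Y_k',B)$ costs at most $CnNA^{-1/2}$ in total.

*Step 2: Centering.* For $0\le\eta\le N^{-1/2}$, put $\Gamma=\sqrt\eta X'+\xi$ and $\tilde X=X'-\mathbb E[X'|B,\Gamma]$. Then $\|\tilde x_i\|^2\le4AN$, and no average power increases.

Let $m_{k,i}$ and $\Sigma_{k,i}$ be the mean and covariance of $\tilde x_i$ given $(B,\Gamma,W_k,Y_k')$. The sum $\sum_i\mathbb E\|m_{k,i}\|^2$ is the reduction in mean-square error due to $(W_k,Y'_k)$. Its integral over $\eta$ is therefore at most
$$I(X';W_k,Y_k'|B)\le H(W_k)+I(X';Y_k'|B,W_k).$$
By Step 1, these bounds sum to at most $CnN$. Together with (7), this shows that some $\eta$ satisfies
$$\sum_{k,i}\mathbb E\|m_{k,i}\|^2\le CnN^{3/2},\qquad\sum_{k,i}\mathbb E\|\Sigma_{k,i}\|_F^2\le CnN^{5/2}.$$
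For this $\eta$, the numbers $\beta_{k,i}=\mathbb E\|\Sigma_{k,i}+m_{k,i}m_{k,i}^H\|_F/N$ sum to at most $CnN^{3/4}$.

*Step 3: Removing the MTs' knowledge of $g_k$.* Given $(B,\Gamma)$, $Y_k'$ is equivalent to $(\tilde y_k^n,g_k^n)$, where $\tilde y_k^n$ is the output for $\tilde X$. Let $V_{k,i}$ consist of $B$, $\Gamma$, $W_k$, $g_k^{i-1}$, and the $\tilde y_{k,i'}$ with $i'\ne i$. It is independent of $(g_{k,i},n_{k,i})$, so
$$I(W_k;g_k^n|\tilde y_k^n,B,\Gamma)\le\sum_iI(g_{k,i};\tilde y_{k,i}|V_{k,i})\le\sum_i4(1+\mathbb E|\tilde y_{k,i}|^2)^{1/2}(\kappa\beta_{k,i})^{1/4}.$$
The last step uses Lemma 4 and Jensen's inequality, as $V_{k,i}$ is a function of $(B,\Gamma,W_k,Y_k')$. Since $\sum_{k,i}\mathbb E|\tilde y_{k,i}|^2\le C_AnN$, Hölder's inequality bounds the sum over $k$ by $C_AnN^{15/16}$.

*Step 4: Fixing the noise variance.* Let $p_{i,m}$ be the smallest positive multiple of $N^{-1/2}$ that is at least $\|\Pi_m\tilde x_i\|^2/N$. Let $T=(B,\Gamma,p)$.

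Given $(\tilde X,T)$, the differences $\tilde y_{k,i}-\hat h_{k,i}\tilde x_i$ are independent Gaussians. Their variances fall short of $\nu_k(p_i)$ by at most $\kappa^2N^{-1/2}$. Adding Gaussian noise with the missing variance produces $Y_k^\circ$. Apply Lemma 5 with $\epsilon=N^{-1/4}$, once given $(B,\Gamma)$ and once given $(B,\Gamma,W_k)$. The change costs at most $CnN^{-1/4}$ per MT.

*Step 5: Conclusion.* Up to the errors above and $o(n)$, Fano's inequality and the independence of the messages give
$$nR_k\le I(W_k;Y_k^\circ,T)\le I(W_k;T|W^{k-1})+I(W_k;Y_k^\circ|W^{k-1},T).$$
The first terms on the right sum to at most $I(X;T)\le C_AnN^{1/2}$.

Given $T$, the eavesdropper can simulate $\tilde Z$ from $Z$. Also, $T-X-(W^K,Z)$ is a Markov chain. Hence
$$I(W^j;\tilde Z|T)\le I(W^j;Z)+I(X;T)\le o(n)+C_AnN^{1/2}.$$
Taking weighted sums gives (4). ∎

### E. Proof of Theorem 2

We condition on $T$ throughout. Let $Z^m$ denote the observations and channels of the first $m$ eavesdropper antennas in all slots. Let $Y_\sigma$ be a white observation with gain $\sigma_i$ in slot $i$.

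**Part (a).** Put $\lambda_i=t_i/\alpha$ and $f(m,u)=I(X;Z^m,Y_{u\lambda})$. Let $Nv_i$ be the mean-square error of $x_i$ given these observations. Then $\partial_uf=N\sum_i\lambda_iv_i\in[0,L]$, where $L=C_AnN$. The Gaussian entropy bound and the concavity of the logarithm give
$$f(m+1,u)-f(m,u)\le\sum_i\log(1+v_i)\le\frac{\partial_uf(m,u)}N+c_0,\qquad c_0=\sum_i(\lambda_i-1-\log\lambda_i).$$
Let $\bar f(m,u)$ be the average of $f(m,\cdot)$ over $[u,u+N^{-1/2}]$. It satisfies the same inequality, and $|\partial_u^2\bar f|\le LN^{1/2}$. Hence
$$\bar f(m+1,u)\le\bar f(m,u+1/N)+c_0+LN^{-3/2}.$$
Iterating $N_e$ times gives $f(N_e,0)\le f(0,\alpha)+N_ec_0+CLN^{-1/2}$. Since $N_ec_0=\sum_i\psi(t_i)$, this is (a).

**Part (b).** Put $\delta=N^{-1/12}$, $\tau=N^{-1/4}$, and $\mathcal S=\{\delta+j\tau:j=0,\dots,\lfloor\alpha/\tau\rfloor\}$. In each slot, generate independent white observations with gains $\delta,\tau,\tau,\dots$. For $\sigma\in\mathcal S^n$, let $Y_\sigma$ consist of the initial ones whose gains add up to $\sigma_i$.

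Let $\psi_a$ be $\psi$ with $a$ in place of $\alpha$, with $\psi_0(t)=Nt$. Put $a_m=(N_e-m)/N$ and
$$\Lambda_m=\inf_s\Big\{I(X;Z^m,Y_s|s)+\sum_i\mathbb E\psi_{a_m}(s_i)\Big\}.$$
The infimum is over random $s\in\mathcal S^n$ that are independent of all fading and noise given $X$. The choice $s_i=\delta$ gives $\Lambda_{N_e}\le I(X;Z)+(A+1)\delta nN$. It therefore suffices to prove
$$\Lambda_{m+1}\ge\Lambda_m-C_AnN^{-1/16}\tag{10}$$
and to take a near-minimizer for $\Lambda_0$.

Fix $m$, put $a=a_{m+1}$, and let $s$ attain $\Lambda_{m+1}$ to within $n/N$. Write $O_\sigma=(Z^{m+1},Y_\sigma)$. Let $\Gamma=\sqrt\eta X+\xi$ be a further observation, and put $V=(s,O_s,\Gamma)$. By (7), we can choose $\eta\le N^{-1/2}$ such that $\sum_i\mathbb E\|\mathrm{Cov}(x_i|V)\|_F^2\le AnN^{3/2}$. Define
$$e_i=x_i-\mathbb E[x_i|V],\qquad d_i=\|e_i\|^2/N\le4A,\qquad\omega_i=\Big[\frac a{s_i+\tau}-1-d_i\Big]^+ .$$

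*Step 1: The information of one antenna.* Conditioning on further observations of $X$ can only reduce the information in a fresh observation. By the chain rule over slots, antenna $m+1$ thus adds at least $\sum_iI(X;\zeta_i|g_i,V)$ to $I(X;Z^m,Y_s|s)$. Here $\zeta_i=g_ie_i+\xi_i$, with a fresh row $g_i$ and fresh noise $\xi_i$. Moreover,
$$I(X;\zeta_i|g_i,V)=h(\zeta_i|V)-I(g_i;\zeta_i|V)-\log\pi e\ge\mathbb E\log(1+d_i)-I(g_i;\zeta_i|V),$$
because $h(\zeta_i|V)\ge h(\zeta_i|X,V)$. By Lemma 4, the last terms sum to at most $C_AnN^{-1/16}$.

Since $\partial_a\psi_a(t)=N\log(a/t)$, we have $\psi_{a_m}(s_i)-\psi_a(s_i)\le\log(a_m/s_i)$. Furthermore,
$$\log(a_m/s_i)-\log(1+d_i)\le[a_m/s_i-1-d_i]^+\le\omega_i+CN^{-1/12}.$$
Using $s$ as a candidate for $\Lambda_m$, we obtain
$$\Lambda_{m+1}-\Lambda_m\ge-\sum_i\mathbb E\omega_i-C_AnN^{-1/16}.\tag{11}$$
The remaining steps show that the optimality of $s$ forces $\omega_i$ to be small on average.

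*Step 2: Uniform concentration.* For fixed $\sigma$, define the information density $\iota(\sigma)=\log[f_\sigma(O_\sigma|X)/f_\sigma(O_\sigma)]$ and put $\phi(\sigma)=\mathbb E[\iota(\sigma)|X]$. With $u_i=x_i-x_i'$,
$$\iota(\sigma)=-\log\int\exp\Big(-\sum_i\big[\|G_iu_i+n_{e,i}\|^2-\|n_{e,i}\|^2\big]-\sum_{i,l}\big[\|\sqrt{c_l}\,u_i+\xi_{i,l}\|^2-\|\xi_{i,l}\|^2\big]\Big)dP_X(X').$$
Here $G_i$ has $m+1$ rows, and $l$ runs over the white observations in $Y_\sigma$, with gains $c_l$.

Given $X$, this is a smooth function of the standard Gaussian variables $(\sqrt NG_i,n_{e,i},\xi_{i,l})$. Its gradient is a weighted average of gradients of the exponent. As $\|u_i\|^2\le4AN$, the squared norm of the gradient is at most
$$L^2=C_A\sum_i(N+N\|G_i\|^2+\|n_{e,i}\|^2)$$
for all $\sigma$, and $\mathbb EL^2\le C_AnN$.

Pisier's inequality [26, Theorem 2.2] states that $\mathbb E\|\Phi(w)-\mathbb E\Phi(w)\|\le\frac\pi2\mathbb E\|\nabla\Phi(w)w'\|$ for a smooth vector-valued $\Phi$, any norm, and independent standard Gaussian vectors $w,w'$. Apply it with the maximum norm, and use the usual bound on the maximum of Gaussian variables. This gives
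$$\mathbb E\max_\sigma|\iota(\sigma)-\phi(\sigma)|\le C\,\mathbb EL\,\sqrt{\log(2|\mathcal S|^n)}\le C_An\sqrt{N\log N}.\tag{12}$$

*Step 3: A competing choice of gains.* Put $b_i=1\{\omega_i>0\}$ and $s'=s+\tau b$. If $b_i=1$, then $s_i+\tau<a$, so $s'\in\mathcal S^n$. Write $O_{s'}=(O_s,Y^+)$. The noise in $Y^+$ is independent of $(X,V,b)$.

The vector $s'$ depends on the fading and noise, so it is not admissible. Let $s''$ have the same conditional law given $X$, but be conditionally independent of all fading and noise. Nonnegativity of relative entropy and (12) give
$$I(X;O_{s''}|s'')\le\mathbb E\iota(s'')=\mathbb E\phi(s'')=\mathbb E\phi(s')\le\mathbb E\iota(s')+C_An\sqrt{N\log N}.$$
Conditioning on an event increases a density by at most the reciprocal of the event's probability. Hence $-\mathbb E\log f_{s'}(O_{s'})\le h(O_{s'}|s,b)+H(s,b)$. We also have
$$h(O_{s'}|s,b)\le h(O_s|s)+h(Y^+|V,b)+I(X;\Gamma,b|O_s,s),$$
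$$\mathbb E\log f_{s'}(O_{s'}|X)=-h(O_s|X,s)-h(Y^+|X,V,b).$$
Now $H(s,b)\le Cn\log N$ and $I(X;\Gamma,b|O_s,s)\le C_AnN^{1/2}$. The Gaussian entropy bound gives $I(X;Y^+|V,b)\le\tau N\sum_i\mathbb E[b_id_i]$. Altogether,
$$I(X;O_{s''}|s'')\le I(X;O_s|s)+\tau N\sum_i\mathbb E[b_id_i]+C_An\sqrt{N\log N}.$$
By convexity, $\psi_a(s_i')-\psi_a(s_i)\le\tau Nb_i\big(1-a/(s_i+\tau)\big)$. Using $s''$ as a candidate for $\Lambda_{m+1}$ yields
$$\Lambda_{m+1}\le\Lambda_{m+1}-\tau N\sum_i\mathbb E\omega_i+C_An\sqrt{N\log N}.$$
Thus $\sum_i\mathbb E\omega_i\le C_AnN^{-1/4}\sqrt{\log N}$, and (11) gives (10). ∎

### F. Proof of Theorem 3

In Steps 1–3, we fix one slot and drop its index.

*Step 1: Choice of the mode.* Put $J_k=\hat h_k^H\hat h_k/\nu_k(p)$ and $\bar F_s(S)=\min_{s\le t\le\alpha+1}[\ell(tI,S)+\psi(t)]$. The unique minimizer is $\max\{s,t(S)\}$. Choose a mode that maximizes
$$\Omega=\sum_k\mu_k\big[\ell(J_k,S_{k-1})-\ell(J_k,S_k)\big]-\sum_j\Delta_j\big[\ell(sI,S_0)+\psi(s)-\bar F_s(S_j)\big]$$
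subject to $\mathrm{tr}(\Pi_mS_0)\le Np_m$. The feasible set is compact, so a maximizer exists and can be chosen measurably. Put $t_j=\max\{s,t(S_j)\}$. Since $t(\cdot)$ is decreasing,
$$s\le t_1\le t_2\le\dots\le t_K.\tag{13}$$

We claim that $\Omega\le\sum_k\mu_k\bar r_k$. The mode's actual powers are at most $p$, so the logarithm in (2) is at least $\ell(J_k,S_{k-1})-\ell(J_k,S_k)$. It remains to show
$$\ell(sI,S_0)+\psi(s)-\bar F_s(S_j)\ge\bar F(S_0)-\bar F(S_j).$$
This is immediate if $s\le t(S_j)$. Otherwise, the left side equals $\ell(sI,S_0)-\ell(sI,S_j)$. By (8), it does not increase when $s$ is lowered to $t(S_j)$, and there the inequality holds.

*Step 2: Optimality conditions.* Because the minimizer is unique, the gradient of $\bar F_s$ at $S_j$ is $D(t_jI,S_j)$. The constraints are convex and strictly feasible, and all gradients are block diagonal. Hence there are multipliers $\Psi_k\succeq0$ with $\Psi_kQ_k=0$ for $k\le K+1$, and $\Xi=\sum_m\lambda_m\Pi_m\succeq0$ with $\mathrm{tr}(\Xi S_0)=N\sum_m\lambda_mp_m$, such that
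$$\mu_1D(J_1,S_0)+\Psi_1-\mu_1D(sI,S_0)=\Xi,\tag{14}$$
$$\mu_jD(J_j,S_j)+\Psi_j=\mu_{j+1}D(J_{j+1},S_j)+\Psi_{j+1}+\Delta_jD(t_jI,S_j),\qquad1\le j\le K.\tag{15}$$
For $j=K$, the term with $\mu_{K+1}$ is absent.

*Step 3: Enhancement.* By backward induction, we construct matrices $\tilde J_j\succeq t_jI$ with
$$D(\tilde J_j,S_j)=D(J_j,S_j)+\Psi_j/\mu_j.\tag{16}$$
By (8) and (9), this identity implies
$$D(\tilde J_j,S_{j-1})=D(J_j,S_{j-1})+\Psi_j/\mu_j,\qquad\ell(\tilde J_j,S_{j-1})-\ell(\tilde J_j,S_j)=\ell(J_j,S_{j-1})-\ell(J_j,S_j).\tag{17}$$

Start with $\tilde J_K=t_KI+\Psi_{K+1}/\mu_K$. Then (9) and (15) give (16), and also $\ell(\tilde J_K,S_K)=\ell(t_KI,S_K)$.

For $j<K$, define $\tilde J_j$ by
$$\mu_j(\tilde J_j^{-1}+S_j)^{-1}=\mu_{j+1}(\tilde J_{j+1}^{-1}+S_j)^{-1}+\Delta_j(t_j^{-1}I+S_j)^{-1}.\tag{18}$$
By (13), $\tilde J_{j+1}\succeq t_{j+1}I\succeq t_jI$. Since (18) is a convex combination, $\tilde J_j$ is well defined and
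$$\tilde J_{j+1}\succeq\tilde J_j\succeq t_jI.\tag{19}$$
Then (15), together with (17) at index $j+1$, gives (16). Finally, (14) becomes $\mu_1[D(\tilde J_1,S_0)-D(sI,S_0)]=\Xi$.

By (16), $(\tilde J_k^{-1}+S_k)^{-1}\succeq\hat h_k^H\hat h_k/(\nu_k+\hat h_kS_k\hat h_k^H)$, where $\nu_k=\nu_k(p)$. This implies $\hat h_k\tilde J_k^{-1}\hat h_k^H\le\nu_k$. So the channel of MT $k$ is a degraded version of $x+\mathcal{CN}(0,\tilde J_k^{-1})$.

*Step 4: The bound.* Stack the matrices of all slots into block diagonal matrices of size $nN$. Degradedness gives
$$I(W_k;Y_k^\circ|W^{k-1})\le I_{\tilde J_k}(X|W^{k-1})-I_{\tilde J_k}(X|W^k).$$
After regrouping, the mutual information terms in (5) are at most
$$\mu_1\big[I_{\tilde J_1}-I_s\big](X)+\sum_{j<K}\big[\mu_{j+1}I_{\tilde J_{j+1}}+\Delta_jI_{t_j}-\mu_jI_{\tilde J_j}\big](X|W^j)+\mu_K\big[I_{t_K}-I_{\tilde J_K}\big](X|W^K).$$
We show that each bracket is at most its value when $I_J$ is replaced by $\ell(J,S_j)$, with $j=0$ for the first bracket and $j=K$ for the last.

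For the first bracket, $\tilde J_1\succeq sI$. Since Gaussian noise is the worst additive noise [27], the bracket is at most $\ell(\tilde J_1,S)-\ell(sI,S)$ with $S=\mathbb EXX^H$. This function is concave in $S$, with gradient $\Xi/\mu_1$ at $S_0$. The power constraints give $\mathrm{tr}(\Xi(S-S_0))\le0$, which proves the claim.

For the middle brackets, apply Lemma 6 for each value of $W^j$. Its hypotheses are (18) and (19). The last bracket is nonpositive, and its claimed bound is zero.

By (17), the sum of these bounds and the $\psi$ terms is the sum of $\Omega$ over the slots. Step 1 completes the proof. ∎

### G. Proof of Corollary 1

Define
$$f(p)=\frac\gamma{1+\theta p}+\frac{\gamma p}{1+cp}.$$
The sign of $f'$ is that of $1-\sqrt\theta+\sqrt\theta(\sqrt\theta-c)p$. Evaluating the maximum gives $\sup_{p>0}f(p)=\alpha_{\rm sec}$. By (3), $t(pI)<\gamma/(1+\theta p)$ if and only if $\alpha<f(p)$.

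Suppose $\alpha>\alpha_{\rm sec}$. This remains true for some $\gamma'>\gamma$, and $\max_k\|\hat h_k\|^2\le\gamma'$ with probability tending to one. On this event, consider any mode with power $p$. Jensen's inequality in (3) gives
$$t:=t(S_{k-1})\ge t(S_0)\ge t(pI)\ge\gamma'/(1+\theta p).$$
Thus $J_k=\hat h_k^H\hat h_k/(1+\theta p)\preceq tI$. By (8),
$$\bar F(S_{k-1})-\bar F(S_k)\ge\ell(tI,S_{k-1})-\ell(tI,S_k)\ge\ell(J_k,S_{k-1})-\ell(J_k,S_k),$$
so $\bar r_k\le0$. On the complementary event, $\sum_k\bar r_k\le4K^{3/4}(\|\hat H\|^2\mathrm{tr}\,S_0)^{1/4}$, which contributes $o(N)$ by Hölder's inequality. Now (6) with unit weights gives a sum capacity of $o(N)$.

Suppose $\alpha<\alpha_{\rm sec}$. Pick $p$ with $f(p)>\alpha$, and put $t=t(pI)$. Take $S_K=pI$ and $Q_k=\epsilon\hat h_k^H\hat h_k$. Use this mode in a fixed fraction of the slots, small enough to meet the power constraint, whenever $\|\hat H\|$ is below a large constant.

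The logarithms in (2) sum to at least $K[\epsilon\gamma^2/(1+cp)-O(\epsilon^2)-o(1)]$ on average over the active slots. This remains true if every MT treats all other signals as noise. The leakage is at most
$$\ell(tI,S_0)-\ell(tI,pI)+o(N)\le\epsilon\,\frac t{1+tp}\,\|\hat H\|_F^2+o(N),$$
and $\|\hat H\|_F^2/K\to\gamma$. Since $t<\gamma/(1+\theta p)$, we have $t/(1+tp)<\gamma/(1+cp)$. For small $\epsilon$, Lemma 1 gives a sum rate of order $N$. ∎
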